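\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,hyperref}
\usepackage[noend]{algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Merge}{\mathrm{Merge}}
\newcommand{\Proj}{\mathrm{Proj}}
\DeclareMathOperator{\tr}{tr}

\title{Quasi-Optimal HSS and $\cH^2$ Approximation from\\ $O(k\log\log N)$ Matrix-Vector Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

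\begin{document}
\maketitle

\begin{abstract}
Hierarchical matrices with nested bases, such as HSS and $\cH^2$ matrices, are a standard way to compress an operator that is available only through matrix-vector products (matvecs). For an $N\times N$ matrix, rank $k$, and a hierarchy of depth $L\approx\log(N/k)$, the best known algorithms use $O(kL)$ matvecs and have expected squared Frobenius error $O(L)$ times the optimum. Methods with $O(k)$ matvecs work well in experiments but have no such guarantee, and Amsel et al.\ asked whether the factor $L$ can be removed from the query complexity.

We answer this question up to a doubly logarithmic factor. We give a polynomial time algorithm with the same rank and error guarantee that uses $O(k\log L)=O(k\log\log(N/k))$ matvecs. We also show that $O(k\log^3(L)/\epsilon^2)$ matvecs suffice for $1+\epsilon$ times the optimal rank-$k$ error, if the output may have rank $O(k\log^2(L)/\epsilon)$.

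Both results come from a reduction that spends $O(k)$ matvecs to split a hierarchy into two hierarchies of half the depth, which then share all later queries. The reduction applies the degeneracy-based peeling of Musco and Ramesh in a learned basis, in an order chosen so that even very large estimation errors are harmless.
\end{abstract}

\section{Introduction}
Many large matrices in scientific computing can be applied to a vector much more cheaply than they can be written down. Examples include solution operators of differential equations, Schur complements, and Hessians. To factor or invert such a matrix $A\in\R^{N\times N}$, one first replaces it with a structured approximation computed from products $Ax$ and $A^Ty$. These ``matvecs'' usually dominate the cost, so we want to use as few as possible.

Formally, we fix a family $\mathcal F$ of structured matrices and make no assumption on $A$. After adaptively querying $A$ and $A^T$, a randomized algorithm should return $\tilde B\in\mathcal F$ with
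\begin{equation}\label{eq:goal}
\E\|A-\tilde B\|_F^2\le \alpha\cdot\min_{H\in\mathcal F}\|A-H\|_F^2,
\end{equation}
for a small factor $\alpha$. When $\alpha$ grows mildly with $N$, the output is called \emph{quasi-optimal}.

\subsection{Approximation with Nested Bases}
We study \eqref{eq:goal} for hierarchically semi-separable (HSS) matrices and the more general $\cH^2$ matrices \cite{Borm}. These formats arrange the indices in a tree of depth $L\approx\log(N/k)$. Each cluster of the tree interacts with everything far from it through a single rank-$k$ basis, and the bases on different levels are nested. Such a matrix has only $O(Nk)$ parameters, so one can hope for a query complexity that does not depend on $L$.

When $A$ lies exactly in the family, this is known. The original peeling method of Lin, Lu, and Ying uses $O(kL)$ matvecs \cite{LLY}, but Levitt and Martinsson \cite{LM} and Halikias and Townsend \cite{HT} recover HSS matrices with $O(k)$. Recent methods extend this to $\cH^2$ matrices \cite{Yes} and unknown ranks \cite{DC}. None of these $O(k)$ methods is known to satisfy \eqref{eq:goal} for general $A$. They reuse one sketch throughout the tree, so the error on one level depends on the vectors used to probe the next.

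Amsel et al.\ \cite{HSS} avoid this dependence by drawing a new sketch on each level. For HSS matrices they obtain $\alpha=O(L)$ with $O(kL)$ matvecs, which matches, up to a constant, their bound for an explicitly given $A$. They leave open whether the same guarantee is possible without the logarithmic factor in the query complexity \cite[Section 1.2]{HSS}. Yesypenko \cite{Yes} recently proved the corresponding guarantee for strongly admissible $\cH^2$ matrices, again with $O(kL)$ matvecs. For the HODLR family, which contains the HSS family but has no nesting, Chen et al.\ \cite{HODLR} obtain $\alpha=1+\epsilon$ with $O(kL^4/\epsilon^3)$ matvecs. They also show that this larger family requires $\Omega(kL)$.

\subsection{Our Contributions}
We show that with nested bases, one does not have to pay for each level. The following definition lets us treat HSS and $\cH^2$ matrices together.

\begin{definition}[Hierarchical Matrices with Nested Bases]\label{def:H}
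A \emph{hierarchy} of depth $L\ge2$ consists of partitions $\cT_0,\dots,\cT_L$ of $\{1,\dots,N\}$ into \emph{clusters}, and binary $N\times N$ \emph{near-field masks} $S_0\le\dots\le S_L$ (entrywise), such that:
\begin{itemize}
\item Clusters of $\cT_0$ have size at most $k$, each cluster of $\cT_{h+1}$ is a union of at most $b$ clusters of $\cT_h$, and $\cT_L$ has one cluster.
\item $S_h$ is constant on each block $\sigma\times\tau$ with $\sigma,\tau\in\cT_h$, and has at most $c$ non-zero blocks in each block row and block column. $S_L$ is the all ones matrix.
\end{itemize}
Given the hierarchy, $\cH_\kappa$ is the set of matrices $H$ such that, for every $h$, each block row and block column of $(1-S_h)\circ H$ with respect to $\cT_h$ has rank at most $\kappa$. Here $\circ$ is the entrywise product. We write $\OPT=\min_{H\in\cH_k}\|A-H\|_F$.
\end{definition}

Rank-$k$ HSS matrices are the case $b=2$, $c=1$, $L=\log_2(N/k)$, with block diagonal masks. Strongly admissible $\cH^2$ matrices on a regular tree in dimension $d$ have $b=2^d$ and $c=3^d$. We state our results for constant $b$ and $c$, and the proofs give the dependence on both.

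\begin{theorem}[Rank-$k$ Approximation]\label{thm:main}
There is a polynomial time algorithm that, for any $A\in\R^{N\times N}$, uses $O(k\log L)$ matvecs with $A$ and $A^T$ and returns $\tilde B\in\cH_k$ with
\[
\E\|A-\tilde B\|_F^2\le O(L)\cdot\OPT^2 .
\]
\end{theorem}

This is the guarantee of \cite{HSS,Yes} with an exponentially smaller dependence on the depth in the query complexity. If we allow a slightly larger rank, we can also remove the factor $L$ from the error.

\begin{theorem}[Near-Optimal Error]\label{thm:eps}
For any $\epsilon\in(0,1)$, there is a polynomial time algorithm that, for any $A\in\R^{N\times N}$, uses $O(k\log^3(L)/\epsilon^2)$ matvecs and returns $B\in\cH_{\kappa}$, where $\kappa=O(k\log^2(L)/\epsilon)$, with
\[
\E\|A-B\|_F^2\le(1+\epsilon)\cdot\OPT^2 .
\]
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{l|c|c|c}
\textbf{Method} & \textbf{Matvecs} & \textbf{Factor $\alpha$} & \textbf{Output}\\\hline
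One reused sketch \cite{LM,Yes} & $O(k)$ & none proven & $\cH_k$\\
New sketch on each level \cite{HSS,Yes} & $O(kL)$ & $O(L)$ & $\cH_k$\\
Robust peeling \cite{HODLR} (HSS case) & $O(kL^4/\epsilon^3)$ & $1+\epsilon$ & rank-$k$ HODLR\\\hline
Theorem \ref{thm:main} & $O(k\log L)$ & $O(L)$ & $\cH_k$\\
Theorem \ref{thm:eps} & $O(k\log^3(L)/\epsilon^2)$ & $1+\epsilon$ & $\cH_{O(k\log^2(L)/\epsilon)}$
\end{tabular}
\caption{Guarantees relative to the best matrix in $\cH_k$, for an arbitrary input. For balanced trees, $L=\Theta(\log(N/k))$.}
\end{table}

Our starting point is the work of Musco and Ramesh on sparse approximation \cite{MR}. A sparsity pattern has \emph{degeneracy} at most $d$ if it can be emptied by repeatedly deleting a row or column with at most $d$ remaining ones. They learn each entry from the row or column with which it is deleted, using masked Gaussian queries to $A$ for rows and to $A^T$ for columns.

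We use this idea to cut the tree at its middle level, as in van Emde Boas recursion \cite{vEB}. In suitable bases, the entries that couple the two halves form a pattern of degeneracy $O(k)$. Our estimates of these entries can have error far larger than $\OPT$. However, if we delete rows and columns in order of their sketched singular values, then almost all of the error lies in the row and column bases of the \emph{unknown optimal approximation}. Such an error moves a term from one half of the hierarchy to the other without raising any rank. The two halves can then be queried simultaneously, so $\log_2L$ rounds finish the job.

\begin{remark}
Every matrix supported on a fixed $k\times k$ submatrix lies in $\cH_k$. This pattern has degeneracy $k$, and recovering a matrix with a pattern of degeneracy $k$ takes at least $k$ matvecs \cite{MR}. So the query complexity in Theorem \ref{thm:main} is optimal up to a factor $O(\log L)$. We do not reach $O(k)$ itself, and we prove nothing about the single-sketch algorithm of \cite{LM}. Our algorithms also do more work outside of the matvecs than those of \cite{HSS,Yes}: we only claim polynomial time.
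\end{remark}

\begin{remark}
If $H'$ is the closest matrix in $\cH_k$ to the output $B$ of Theorem \ref{thm:eps}, then $\|A-H'\|_F\le2\|A-B\|_F+\OPT$. So, if running time is ignored, $O(k\log^3L)$ matvecs give a constant factor approximation of rank $k$.
\end{remark}

\subsection{Paper Structure}
Section \ref{sec:prelims} sets up notation and the sketching tools. Section \ref{sec:split} gives the splitting reduction. We iterate it in Section \ref{sec:eps} to prove Theorem \ref{thm:eps}, and add a rank reduction step in Section \ref{sec:main} to prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
\noindent\textbf{Matrices and Norms.} From now on, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Frobenius (or Euclidean) norm and inner product, and $\|\cdot\|_2$ is the spectral norm. We write $M^+$ for the pseudoinverse and $M\oplus M'$ for the block diagonal matrix with blocks $M,M'$. The letter $C$ and the symbol $\lesssim$ denote or hide absolute constants.

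\medskip\noindent\textbf{Masks and Projectors.} Projectors are always orthogonal. For a projector $P$ let $\bar P=\Id-P$, and for a mask $S$ let $\bar S=1-S$. For a cluster $\sigma$, the block row $M_{\sigma,:}$ is $M$ with all rows outside $\sigma$ set to zero, and $M_{:,\sigma}$ is defined likewise. If $S$ is constant on the blocks of a partition and $P,Q$ are block diagonal for that partition, then
\begin{equation}\label{eq:commute}
S\circ(PMQ)=P(S\circ M)Q .
\end{equation}
We also use that $\|M-PMQ\|^2=\|\bar PM\|^2+\|PM\bar Q\|^2\le\|\bar PM\|^2+\|M\bar Q\|^2$ for any projectors $P,Q$.

\subsection{Problem Formulation}
The hierarchy is known to the algorithm, queries may be adaptive, and arithmetic (including the SVD) is exact. By repeating the top level, which does not change $\cH_\kappa$ and at most doubles $L$, we assume that $L=2^q$. Our subproblems will involve only an interval of levels.

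\begin{definition}[Slabs]
A \emph{nested system} is a sequence of projectors $P_h,Q_h$, block diagonal for $\cT_h$ with blocks of rank at most $k$, such that the ranges of $P_h$ and of $Q_h$ decrease with $h$. For $0\le a<a'\le L$, a matrix $H$ is an \emph{$[a,a']$-slab} for a system defined on $a\le h<a'$ if
\[
H=S_{a'}\circ H=P_aHQ_a\qquad\text{and}\qquad \bar S_h\circ H=P_h(\bar S_h\circ H)Q_h\quad\text{for }a<h<a'.
\]
\end{definition}

\begin{lemma}\label{lem:slab}
\begin{enumerate}
\item[(i)] $H\in\cH_k$ if and only if $H$ is a $[0,L]$-slab for some nested system.
\item[(ii)] Let $H$ be an $[a,a']$-slab, let $a<m<a'$, and let $\Gamma=S_m\circ\Gamma=P_m\Gamma Q_m$. Then $S_m\circ H+\Gamma$ is an $[a,m]$-slab and $\bar S_m\circ H-\Gamma$ is an $[m,a']$-slab, both for the same system as $H$.
\item[(iii)] If $H$ is an $[a,a']$-slab and $P,Q$ are projectors that are block diagonal for $\cT_a$, then $PHQ$ is an $[a,a']$-slab for some nested system.
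\end{enumerate}
\end{lemma}
\begin{proof}
(i) A $[0,L]$-slab satisfies the rank bounds by definition, since they are vacuous for $h=0$. Conversely, let $P_0=\Id$, and for $h\ge1$ let the block of $P_h$ on $\sigma\in\cT_h$ project onto the column span of $(\bar S_h\circ H)_{\sigma,:}$. The ranges decrease because $(\bar S_{h+1}\circ H)_{\sigma,:}$ is obtained from $(\bar S_h\circ H)_{\sigma,:}$ by zeroing columns. Define $Q_h$ symmetrically.

(ii) Both matrices have the required support. The matrix $S_m\circ H$ inherits the conditions for $a\le h<m$ from $H$, by \eqref{eq:commute}. For these $h$, nesting gives $\Gamma=P_h\Gamma Q_h$, so $\Gamma$ satisfies them too. For the second matrix, both terms are fixed by $M\mapsto P_mMQ_m$, and masking it by $\bar S_h$ with $h>m$ gives $\bar S_h\circ H$.

(iii) Use \eqref{eq:commute} and the projectors onto the ranges of $PP_h$ and $QQ_h$.
\end{proof}

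\subsection{Sketching Tools}
The first tool is the standard analysis of Gaussian least squares, used in this form in \cite{HMT,Sparse,MR}.

\begin{lemma}\label{lem:gauss}
Let $V$ have orthonormal columns $v_1,\dots,v_d\in\R^n$, and let $\Xi\in\R^{n\times s}$ be standard Gaussian with $s\ge d+2$. The columns of $\Xi(V^T\Xi)^+$ are $v_j+\xi_j$, where $V^T\xi_j=0$ and $\E\xi_j=0$. For fixed matrices $M_j$ and vectors $z_j$,
\[
\E\Big\|\sum_jM_j\xi_jz_j^T\Big\|^2=\frac1{s-d-1}\sum_j\|M_j(\Id-VV^T)\|^2\|z_j\|^2 .
\]
\end{lemma}
\begin{proof}
The $\xi_j$ are the columns of $(\Id-VV^T)\Xi\cdot(V^T\Xi)^+$, and these two factors are independent. The inverse Wishart matrix $(V^T\Xi\Xi^TV)^{-1}$ has mean $\Id/(s-d-1)$. So $\E\xi_j\xi_{j'}^T$ equals $(\Id-VV^T)/(s-d-1)$ if $j=j'$, and is zero otherwise.
\end{proof}

We will also need to sketch the far field of a large cluster before knowing anything about its near field. For this we use the \emph{tagging} method of Pearce et al.\ \cite{Tag}, with new tags for each column. Given a partition, a \emph{tagged vector} is a standard Gaussian vector whose restriction to each cluster $\tau$ has been multiplied by an independent scalar $\gamma_\tau\sim\mathcal N(0,1)$. A \emph{tagged matrix} has independent tagged columns.

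\begin{lemma}\label{lem:tag}
Let $S$ be constant on the blocks of a partition, with at most $c$ non-zero blocks in each block row. With $(c+1)r$ matvecs we can compute $(\bar S\circ A)_{\sigma,:}\Omega_\sigma$ for all clusters $\sigma$, where each $\Omega_\sigma$ is a tagged matrix with $r$ columns. (Different $\Omega_\sigma$ need not be independent.)
\end{lemma}
\begin{proof}
For one column, draw a standard Gaussian vector $z$ and independent standard Gaussian tags $\theta_\tau\in\R^{c+1}$. Query the $c+1$ vectors $x^{(i)}$ that equal $\theta_\tau(i)z$ on each cluster $\tau$. For each $\sigma$, pick a unit vector $\nu$ orthogonal to the tags of the at most $c$ clusters near $\sigma$, as a function of those tags only. The vector $\sum_i\nu_ix^{(i)}$ vanishes on these clusters. On every other cluster $\tau$ it equals $\langle\nu,\theta_\tau\rangle z$, and these scalars are independent standard Gaussians. So rows $\sigma$ of $\sum_i\nu_iAx^{(i)}$ give the desired product. The scalars on the near clusters do not affect that product and can be taken to be fresh Gaussians.
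\end{proof}

The next lemma says that tagged matrices find ranges as well as Gaussian ones, up to constants. Its lower tail estimate uses a smoothing argument in the style of Oliveira \cite{Oli} and Mourtada \cite{Mou}.

\begin{lemma}\label{lem:range}
Let $\Omega$ be a tagged matrix with $r\ge80k$ columns. Fix matrices $F$ and $M$, and a matrix $W$ with $d$ orthonormal columns, $1\le d\le2k$. Let $T=(W^T\Omega)^+$, $R=F-F\Omega TW^T$, and $F_0=F(\Id-WW^T)$. Then
\[
\E\|T\|_2^2\lesssim\frac1r,\qquad
\E\big[\|M\Omega\|^2\|T\|_2^2\big]\lesssim\|M\|^2,\qquad
\E\|RW\|^2\lesssim\frac kr\|F_0\|^2,\qquad
\E\|R\|^2\lesssim\|F_0\|^2 .
\]
\end{lemma}
\begin{proof}
A tagged vector $\omega$ has identity covariance. For a unit vector $v$, $\langle v,\omega\rangle$ is distributed as $(\sum_\tau\gamma_\tau^2\|v_\tau\|^2)^{1/2}g$ with an independent $g\sim\mathcal N(0,1)$. Jensen's inequality gives
\begin{equation}\label{eq:moments}
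\E|\langle v,\omega\rangle|^p\le(\E|g|^p)^2\qquad\text{for $p\ge2$ and for $p=-1/2$.}
\end{equation}
For $p=-1/2$ the right side is less than $3$.

Let $\Sigma=W^T\Omega\Omega^TW$. We claim that $\Pr[\lambda_{\min}(\Sigma)\le\eta^2r]\lesssim\eta^{10}$. It suffices to show this for $\eta$ below a small absolute constant. Let $\Phi$ be the integral of $\exp(-u^T\Sigma u/\eta^2)$ over $\{u\in\R^d:\frac12\le\|u\|\le\frac32\}$, divided by the volume of the unit ball. Using $e^{-x^2}\le|x|^{-1/2}$, \eqref{eq:moments}, and the independence of the columns, we get $\E\Phi\le(3/2)^d(18\eta)^{r/2}$.

Suppose that $\lambda_{\min}(\Sigma)\le\eta^2r$ and $\tr\Sigma\le rd/\eta^2$. On the ball of radius $\eta^2$ around a bottom unit eigenvector, the average of $u^T\Sigma u$ is $\lambda_{\min}(\Sigma)+\eta^4\tr\Sigma/(d+2)\le2\eta^2r$. So $\Phi\ge\eta^{2d}e^{-2r}$ by Jensen's inequality. By Markov's inequality and $d\le r/40$, this case has probability at most
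\[
\big(3/(2\eta^2)\big)^d(18e^4\eta)^{r/2}\le(C\eta^{9/20})^r\le\eta^{10}.
\]
Also, $\E(\tr\Sigma/rd)^5\lesssim1$ by convexity and \eqref{eq:moments}, so $\Pr[\tr\Sigma>rd/\eta^2]\lesssim\eta^{10}$. This proves the claim. Hence $\Sigma$ is almost surely invertible, and since $\|T\|_2^2=\|\Sigma^{-1}\|_2$, we have $\E\|T\|_2^8\lesssim r^{-4}$.

The first bound follows. So does the second, by Cauchy--Schwarz, because \eqref{eq:moments} and Minkowski's inequality give $(\E\|M\Omega\|^4)^{1/2}\lesssim r\|M\|^2$.

Since $W^T\Omega T=\Id$, we have $R=F_0-F_0\Omega TW^T$. Thus $\|R\|^2=\|F_0\|^2+\|RW\|^2$, and $RW=-Y\Sigma^{-1}$ with $Y=F_0\Omega\Omega^TW$. The entry of $Y$ for a row $f$ of $F_0$ and a column $w$ of $W$ is a sum of $r$ independent copies of $\langle f,\omega\rangle\langle w,\omega\rangle$. These are centered because $f\perp w$, and they have fourth moment $O(\|f\|^4)$. So the entry has fourth moment $O(r^2\|f\|^4)$, and $(\E\|Y\|^4)^{1/2}\lesssim rd\|F_0\|^2$ by Minkowski's inequality. Finally, $\E\|RW\|^2\le(\E\|Y\|^4\,\E\|T\|_2^8)^{1/2}\lesssim(d/r)\|F_0\|^2$.
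\end{proof}

\section{Splitting a Hierarchy in Two}\label{sec:split}
Let $S$ be the mask on the middle level. By Lemma \ref{lem:slab}, the near field $D=S\circ A$ and the far field $F=\bar S\circ A$ are close to slabs of half the depth. We would like to recurse on $D\oplus F$, but we can only multiply by $D+F$.

Suppose we have learned block diagonal projectors with $F\approx PFQ$. Then $PAQ$ can stand in for $F$, and it is tempting to let $\bar PA\bar Q$ stand in for $D$. This fails because it adds the block ranks of $P$ and $Q$ to the ranks on the lower levels, so the rank would grow by a constant factor in every round. We therefore estimate the missing part $D-\bar PD\bar Q$ and put it back. The large part of the estimation error is the matrix $\Gamma$ below.

\begin{lemma}[Splitting]\label{lem:split}
Let $A\in\R^{n\times n}$ and $\beta\in(0,1]$. Let $S$ be a mask that is constant on the blocks of a partition, with at most $c$ non-zero blocks in each block row and block column. With $O(ck/\beta^2)$ matvecs we can compute block diagonal projectors $P,Q$, with blocks of rank at most $r=\lceil80k/\beta\rceil$, and a matrix $\hat D=S\circ\hat D$ with $\bar P\hat D\bar Q=0$, such that
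\begin{equation}\label{eq:Aprime}
A'=\begin{bmatrix}\bar P\\P\end{bmatrix}(A-\hat D)\begin{bmatrix}\bar Q&Q\end{bmatrix}+\begin{bmatrix}\hat D&0\\0&0\end{bmatrix}
\end{equation}
has the following property. Fix any $H$, and block diagonal projectors $P_\star,Q_\star$ with blocks of rank at most $k$, such that $X=\bar S\circ H$ satisfies $X=P_\star XQ_\star$. Then there is a random matrix $\Gamma=S\circ\Gamma=P_\star\Gamma Q_\star$ with
\begin{align}
\E\big\|A'-\big((S\circ H+\Gamma)\oplus P(X-\Gamma)Q\big)\big\|^2&\le(1+C\beta)\,\|A-H\|^2,\label{eq:split1}\\
\E\big\|A'-\big((S\circ H+\Gamma)\oplus(X-\Gamma)\big)\big\|^2&\le(1+C\sqrt\beta)\,\|A-H\|^2.\label{eq:split2}
\end{align}
\end{lemma}

Two features of \eqref{eq:Aprime} make recursion possible. First, a matvec with $A'$ or its transpose costs exactly \emph{one} matvec with $A$ or $A^T$. Second, no information is lost. Define
\[
\Merge(B')=\begin{bmatrix}\bar P&P\end{bmatrix}B'\begin{bmatrix}\bar Q\\Q\end{bmatrix}+\hat D .
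\]
The outer factors have orthonormal rows and columns, respectively, and $\bar P\hat D\bar Q=0$. So $\Merge(A')=A$, and for every $B'$,
\begin{equation}\label{eq:merge}
\|A-\Merge(B')\|\le\|A'-B'\| .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:split}]
We use Algorithm \ref{alg:split}, which makes $2(c+1)r+2s=O(ck/\beta^2)$ queries.

\begin{algorithm}[ht]
\caption{Split}\label{alg:split}
\begin{algorithmic}[1]
\Require Matvec access to $A$, a partition, a mask $S$, and $\beta$. Write $D=S\circ A$ and $F=\bar S\circ A$.
\Ensure $P$, $Q$, and $\hat D$.
\State Set $r=\lceil80k/\beta\rceil$ and $s=\lceil cr/\beta\rceil+cr+1$.
\State By two independent uses of Lemma \ref{lem:tag}, compute $G_\sigma=F_{\sigma,:}\Omega_\sigma$ and $K_\sigma=(F_{:,\sigma})^T\Psi_\sigma$ for all $\sigma$.
\State Find orthonormal bases $(u_i)_{i\in\sigma}$ and $(v_j)_{j\in\sigma}$ of the vectors supported on $\sigma$, and weights $g_i,w_j\ge0$, with $G_\sigma G_\sigma^T=\sum_{i\in\sigma}g_i^2u_iu_i^T$ and $K_\sigma K_\sigma^T=\sum_{j\in\sigma}w_j^2v_jv_j^T$.
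\State Set $P=\sum_{g_i>0}u_iu_i^T$ and $Q=\sum_{w_j>0}v_jv_j^T$.\label{line:PQ}
\State Draw a standard Gaussian $\Xi\in\R^{n\times s}$ and compute $AQ\Xi$.
\For{each cluster $\sigma$}
\State Let $\cJ_\sigma=\{j:w_j>0\text{ and }S_{ij}=1\text{ for }i\in\sigma\}$ and $V_\sigma=[v_j]_{j\in\cJ_\sigma}$.
\State Let $(y_{\sigma,j})_{j\in\cJ_\sigma}$ be the columns of $(AQ\Xi)_{\sigma,:}(V_\sigma^T\Xi)^+$.
\EndFor
\State Set $\hat D^{\rm row}=\sum_\sigma\sum_{j\in\cJ_\sigma}\Pi_{\sigma,j}\,y_{\sigma,j}v_j^T$, where $\Pi_{\sigma,j}=\sum_{i\in\sigma:\,g_i\le w_j}u_iu_i^T$.
\State Compute $(\hat D^{\rm col})^T$ in the same way from $A^TP\Xi'$, with a fresh Gaussian $\Xi'$. Exchange the roles of rows and columns, and use the strict inequality $w_j<g_i$.
\State \Return $P$, $Q$, and $\hat D=\hat D^{\rm row}+\hat D^{\rm col}$.
\end{algorithmic}
\end{algorithm}

In the bases $(u_i)$ and $(v_j)$, the matrix $D-\bar PD\bar Q$ consists of the entries $(i,j)$ of $D$ with $S_{ij}=1$ and $\max(g_i,w_j)>0$. Delete the rows and columns of this pattern in order of increasing weight, with rows first in case of ties. Each has at most $cr$ remaining entries when it is deleted, so the pattern has degeneracy at most $cr$. Each entry is estimated exactly once: in $\hat D^{\rm row}$ if its row is deleted first, and in $\hat D^{\rm col}$ otherwise. In particular, $\hat D=S\circ\hat D$ and $\bar P\hat D\bar Q=0$. Define
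\[
\Delta=\hat D-(D-\bar PD\bar Q),\qquad\Gamma=P_\star\Delta Q_\star,\qquad E=F-X=\bar S\circ(A-H).
\]

\medskip\noindent\textbf{Step 1: The estimation error lies in the right subspaces.} We show that
\begin{equation}\label{eq:delta}
\E\Delta=0,\qquad\E\|\Delta-P\Delta Q\|^2\lesssim\beta\|E\|^2,\qquad\E\|\Delta-\Gamma\|^2\lesssim\beta\|E\|^2 .
\end{equation}
Condition on everything up to Line \ref{line:PQ}. We have $A_{\sigma,:}Q=D_{\sigma,:}V_\sigma V_\sigma^T+F_{\sigma,:}Q$ and $F_{\sigma,:}QV_\sigma=0$. So, in the notation of Lemma \ref{lem:gauss}, $y_{\sigma,j}=D_{\sigma,:}v_j+F_{\sigma,:}Q\xi_j$. Hence $\Delta=\Delta^{\rm row}+\Delta^{\rm col}$, where
\[
\Delta^{\rm row}_{\sigma,:}=\sum_{j\in\cJ_\sigma}\Pi_{\sigma,j}F_{\sigma,:}Q\,\xi_jv_j^T
\]
and $\Delta^{\rm col}$ is its counterpart for columns. Both have mean zero. Since $|\cJ_\sigma|\le cr$, Lemma \ref{lem:gauss} gives, for any $M,M'$ that do not depend on $\Xi$,
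\begin{equation}\label{eq:var}
\E_\Xi\|M\Delta^{\rm row}_{\sigma,:}M'\|^2\le\frac\beta{cr}\sum_{j\in\cJ_\sigma}\|M\Pi_{\sigma,j}F_{\sigma,:}\|^2\,\|v_j^TM'\|^2 .
\end{equation}

Let $W_\sigma$ be an orthonormal basis of a fixed subspace, of dimension between $1$ and $k$, that contains the rows of $X_{\sigma,:}$. Then $\|F_{\sigma,:}(\Id-W_\sigma W_\sigma^T)\|\le\|E_{\sigma,:}\|$. Lemma \ref{lem:range} writes
\[
F_{\sigma,:}=G_\sigma T_\sigma W_\sigma^T+R_\sigma,\qquad\text{with }\E\|R_\sigma\|^2\lesssim\|E_{\sigma,:}\|^2 .
\]
Because $\Pi_{\sigma,j}$ selects left singular vectors of $G_\sigma$, we have $\Pi_{\sigma,j}G_\sigma=G_\sigma\Pi'$ for some projector $\Pi'$. By our choice of order, $\|\Pi_{\sigma,j}G_\sigma\|_2\le w_j$. Moreover, $\bar PG_\sigma=0$ and $\bar P_\star G_\sigma=\bar P_\star E_{\sigma,:}\Omega_\sigma$. These facts give
\begin{align}
\|\bar P\,\Pi_{\sigma,j}F_{\sigma,:}\|&\le\|R_\sigma\|,\label{eq:a}\\
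\|\bar P_\star\Pi_{\sigma,j}F_{\sigma,:}\|&\le\|E_{\sigma,:}\Omega_\sigma\|\,\|T_\sigma\|_2+\|R_\sigma\|,\label{eq:b}\\
\|\Pi_{\sigma,j}F_{\sigma,:}\|&\le w_j\sqrt k\,\|T_\sigma\|_2+\|R_\sigma\|.\label{eq:c}
\end{align}
Insert \eqref{eq:a} and \eqref{eq:b} into \eqref{eq:var} with $M'=\Id$, take expectations using Lemma \ref{lem:range}, and sum over the block rows. This shows that $\E\|\bar P\Delta^{\rm row}\|^2$ and $\E\|\bar P_\star\Delta^{\rm row}\|^2$ are $O(\beta\|E\|^2)$.

On the other side, $\Delta^{\rm row}\bar Q=0$. For $\bar Q_\star$, note that $\sum_{j\in\tau}w_j^2\|\bar Q_\star v_j\|^2=\|\bar Q_\star K_\tau\|^2$ for each cluster $\tau$. So \eqref{eq:var} and \eqref{eq:c} give
\[
\E_\Xi\|\Delta^{\rm row}_{\sigma,:}\bar Q_\star\|^2\le\frac{2\beta k}{cr}\|T_\sigma\|_2^2\sum_{\tau\text{ near }\sigma}\|\bar Q_\star K_\tau\|^2+2\beta\|R_\sigma\|^2,
\]
where the sum is over the non-zero blocks $\sigma\times\tau$ of $S$. The matrix $\bar Q_\star K_\tau=\bar Q_\star(E_{:,\tau})^T\Psi_\tau$ is independent of $T_\sigma$ and has expected squared norm at most $r\|E_{:,\tau}\|^2$. Also, $\E\|T_\sigma\|_2^2\lesssim1/r$, and each $\tau$ appears for at most $c$ clusters $\sigma$. Summing over $\sigma$ and using $k\le r$ gives $\E\|\Delta^{\rm row}\bar Q_\star\|^2\lesssim\beta\|E\|^2$.

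The same four bounds hold for $\Delta^{\rm col}$ by transposition, since the strictness of the inequality played no role. This proves \eqref{eq:delta}.

\medskip\noindent\textbf{Step 2: The far field.} Let $F^\perp=F-PFQ$ and $X^\perp=X-PXQ=\bar PX+PX\bar Q$. We show that there is a random $\mu\ge0$ with
\begin{equation}\label{eq:mu}
\langle F^\perp,X^\perp\rangle\le\mu\|X^\perp\|\qquad\text{and}\qquad\E\mu^2\lesssim\beta\|E\|^2 .
\end{equation}
The inner product equals $\langle F,\bar PX\rangle+\langle F,PX\bar Q\rangle$. Since $X_{\sigma,:}=X_{\sigma,:}W_\sigma W_\sigma^T$ and $\bar PF_{\sigma,:}=\bar PR_\sigma$,
\begin{equation}\label{eq:onesided}
\langle F,\bar PX\rangle=\sum_\sigma\langle R_\sigma W_\sigma,\bar PX_{\sigma,:}W_\sigma\rangle\le\mu_1\|\bar PX\|,\qquad\mu_1^2=\sum_\sigma\|R_\sigma W_\sigma\|^2 .
\end{equation}
Lemma \ref{lem:range} gives $\E\mu_1^2\lesssim(k/r)\|E\|^2\lesssim\beta\|E\|^2$. For the second term, condition on $P$, which is independent of the matrices $\Psi_\sigma$. Apply the same argument to the block columns, taking for $W$ a basis of the joint column span of $X_{:,\sigma}$ and $PX_{:,\sigma}$ (or any unit vector if this span is zero). It has at most $2k$ columns. We get $\langle F,PX\bar Q\rangle\le\mu_2\|PX\bar Q\|$ with $\E\mu_2^2\lesssim\beta\|E\|^2$. Now \eqref{eq:mu} holds with $\mu^2=\mu_1^2+\mu_2^2$.

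\medskip\noindent\textbf{Step 3: Adding up the errors.} Since $A-\hat D=\bar PD\bar Q+F-\Delta$ and $\bar P\Delta\bar Q=0$,
\[
A'=\begin{bmatrix}D+\Delta+\bar PF\bar Q&\bar P(F-\Delta)Q\\P(F-\Delta)\bar Q&P(F-\Delta)Q\end{bmatrix}.
\]
In each of the four blocks, we use \eqref{eq:commute} to separate the entries inside and outside the support of $S$. The entries inside contribute
\[
\|S\circ(A-H)+\Delta-\Gamma\|^2+\|\Delta-P\Delta Q\|^2
\]
to the squared error, plus $\|P(\Delta-\Gamma)Q\|^2$ in \eqref{eq:split1} or $\|P\Delta Q-\Gamma\|^2$ in \eqref{eq:split2}. The matrix $\Delta-\Gamma$ has mean zero. So, by \eqref{eq:delta}, the expected total is at most $\|S\circ(A-H)\|^2+C\beta\|E\|^2$ in both cases.

For the entries outside, note that $F^\perp-X^\perp=E-PEQ$. In \eqref{eq:split1} they contribute
\[
\|F^\perp\|^2+\|PEQ\|^2=\|E\|^2+2\langle F^\perp,X^\perp\rangle-\|X^\perp\|^2\le\|E\|^2+\mu^2 .
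\]
In \eqref{eq:split2} they contribute an additional $\|X^\perp\|^2$, for a total of $\|E\|^2+2\langle F^\perp,X^\perp\rangle$. We have
\[
\|X^\perp\|^2=\langle F^\perp,X^\perp\rangle-\langle E-PEQ,X^\perp\rangle\le(\mu+\|E\|)\|X^\perp\|,
\]
so this total is at most $\|E\|^2+2\mu(\mu+\|E\|)$. Both claims now follow from \eqref{eq:mu} and $\|A-H\|^2=\|S\circ(A-H)\|^2+\|E\|^2$.
\end{proof}

\section{Near-Optimal Approximation with Larger Rank}\label{sec:eps}
After $q=\log_2L$ splits, every slab has a single level. Such a slab is block sparse with low-rank block columns, and we can learn it directly.

\begin{lemma}\label{lem:base}
Let $S$ be a mask that is constant on the blocks of a partition, with at most $c'$ non-zero blocks in each block row. Let $\beta\in(0,1]$ and $r=\lceil80k/\beta\rceil$. With $O(c'k/\beta^2)$ matvecs we can compute $B=S\circ B$, with block columns of rank at most $r$, such that $\E\|A-B\|^2\le(1+C\beta)\|A-H\|^2$ for every fixed $H=S\circ H$ with block columns of rank at most $k$.
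\end{lemma}
\begin{proof}
Compute $A^T\Psi$ for a tagged matrix $\Psi$ with $r$ columns. Let $Q$ be the block diagonal projector onto the column spans of its block rows. Define $\Xi$ and $V_\sigma$ as in Algorithm \ref{alg:split}, with $c'$ in place of $c$, and set $B_{\sigma,:}=(AQ\Xi)_{\sigma,:}(V_\sigma^T\Xi)^+V_\sigma^T$. By Lemma \ref{lem:gauss}, given $Q$, the matrix $B-(S\circ A)Q$ has mean zero and expected squared norm at most $\beta\|\bar S\circ A\|^2\le\beta\|A-H\|^2$.

It remains to bound $A^\perp=A-(S\circ A)Q$. The map $M\mapsto M-(S\circ M)Q$ is an orthogonal projection, and it sends $H$ to $H\bar Q$. The argument for \eqref{eq:onesided}, applied to $A^T$ and $H^T$, gives $\langle A^\perp,H\bar Q\rangle=\langle A,H\bar Q\rangle\le\mu\|H\bar Q\|$ with $\E\mu^2\lesssim\beta\|A-H\|^2$. Therefore
\[
\|A^\perp\|^2=\|A^\perp-H\bar Q\|^2+2\langle A^\perp,H\bar Q\rangle-\|H\bar Q\|^2\le\|A-H\|^2+\mu^2.\qedhere
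\]
\end{proof}

The \emph{dyadic intervals of generation $t$} are the $2^t$ intervals of length $L/2^t$ obtained by halving $[0,L]$ a total of $t$ times. For such an interval $I$, we write $t(I)=t$, and let $a(I)$, $m(I)$, and $|I|$ be its left endpoint, midpoint, and length. Algorithm \ref{alg:halve} builds matrices $A_t$ whose index set consists of one copy of $\{1,\dots,N\}$ for each interval of generation $t$.

\begin{algorithm}[ht]
\caption{Approximation by Depth Halving}\label{alg:halve}
\begin{algorithmic}[1]
\Require Matvec access to $A_0=A$, a hierarchy of depth $L=2^q$, and $\beta\in(0,1]$.
\Ensure Implicit matrices $A_t$ and explicit approximations $B_t$, for $0\le t\le q$.
\For{$t=0,\dots,q-1$}
\State Run Algorithm \ref{alg:split} on $A_t$, with partition $\cT_{m(I)}$ on copy $I$ and mask $\bigoplus_IS_{m(I)}$.
\State Let $A_{t+1}$ be the matrix \eqref{eq:Aprime}. It contains two versions of each copy $I$. Label the first by the lower half of $I$ and the second by the upper half.
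\EndFor
\State Compute $B_q$ from $A_q$ by Lemma \ref{lem:base}, with partition $\cT_{a(I)}$ on copy $I$, mask $\bigoplus_IS_{a(I)+1}$, and $c'=bc$.
\For{$t=q-1,\dots,0$}
\State Set $B_t=\Merge(B_{t+1})$, using the $P,Q,\hat D$ computed from $A_t$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
We run Algorithm \ref{alg:halve} and return $B_0$. By induction, a matvec with $A_t$ costs one matvec with $A$. So the query complexity is
\begin{equation}\label{eq:cost}
O\big(ck(q+b)/\beta^2\big).
\end{equation}
Each $A_t$ has dimension at most $LN$, so the running time is polynomial.

We next bound the error. Let $H_0\in\cH_k$ be optimal. We construct matrices $H_t=\bigoplus_IH^I$, determined by the first $t$ splits, in which each $H^I$ is an $I$-slab for some nested system. For $t=0$ this is Lemma \ref{lem:slab}(i). Given $H_t$, the hypothesis of Lemma \ref{lem:split} holds if we take $P_\star$ and $Q_\star$ to be the direct sums of the level-$m(I)$ projectors of these systems. Let $H_{t+1}$ be the direct sum in \eqref{eq:split1}. It has the required form by Lemma \ref{lem:slab}(ii) and (iii). The last matrix $H_q$ satisfies the hypothesis of Lemma \ref{lem:base}. Each step uses fresh randomness, so we can apply these lemmas conditionally on the earlier steps. With \eqref{eq:merge}, we obtain
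\[
\E\|A-B_0\|^2\le\E\|A_q-B_q\|^2\le(1+C\beta)^{q+1}\OPT^2 .
\]
Choosing $\beta=\Theta(\epsilon/q)$ gives the claimed error and query complexity.

Finally, we bound the rank. Each $B_t$ is a direct sum $\bigoplus_IB^I$. We claim that for $I=[a,a']$ we have $B^I=S_{a'}\circ B^I$, and that for $a\le h<a'$ the block rows and columns of $\bar S_h\circ B^I$ have rank at most $(bc+(c+1)\log_2|I|)\,r$. For $|I|=1$ this follows from Lemma \ref{lem:base}. Otherwise let $m=m(I)$, and write
\[
B^I=\bar PB^{[a,m]}\bar Q+PB^{[m,a']}Q+\hat D,
\]
with $P,Q,\hat D$ restricted to copy $I$. The support claim follows from \eqref{eq:commute}. For $h\ge m$ we have $\bar S_h\circ B^I=P(\bar S_h\circ B^{[m,a']})Q$, so the ranks do not increase. For $h<m$, let $Y=B^I-B^{[a,m]}$. Then $Y=PY+\bar P(\hat D-B^{[a,m]})Q$. With respect to $\cT_m$, a block row of the first term has rank at most $r$, and a block row of the second consists of at most $c$ blocks of rank at most $r$. So adding $Y$ increases the rank of a far-field block row on level $h$ by at most $(c+1)r$. Columns are symmetric, and the claim follows. Thus $B_0\in\cH_\kappa$ with $\kappa=O(c(b+q)kq/\epsilon)$.
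\end{proof}

\section{Quasi-Optimal Approximation with Rank $k$}\label{sec:main}
To use only $O(k\log L)$ matvecs we must take $\beta$ to be a constant. The squared error of $B_0$ is then bounded by $L^{\delta}\OPT^2$ for a small constant $\delta$. If we truncated $B_0$ to rank $k$ with the greedy bottom-up method \cite{Borm,HSS}, the standard analysis would charge this error once per level, giving a factor $L^{1+\delta}$.

We avoid this loss by choosing the bases from the intermediate matrices $A_t$. A slab of generation $t$ will influence the choice on only $L/2^t$ levels, while the squared error in $A_t$ grows more slowly than $2^t$. The approximation $B_t$ also contains the errors of later rounds, so we first refit it against a fresh sketch of $A_t$. After that, those later errors are charged only once.

For $1\le h<L$, let $\cC(h)$ be the partition of $[h,L]$ into dyadic intervals whose lengths are the powers of two in the binary expansion of $L-h$, in increasing order. These intervals have distinct generations $t\ge1$. If $I\in\cC(h)$, then $0\le a(I)-h<|I|$. So each $I$ lies in $\cC(h)$ for at most $|I|$ values of $h$.

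\begin{algorithm}[ht]
\caption{Rank-$k$ Approximation}\label{alg:main}
\begin{algorithmic}[1]
\Require Matvec access to $A$ and a hierarchy of depth $L=2^q$.
\Ensure $\tilde B\in\cH_k$.
\State Run Algorithm \ref{alg:halve} with an absolute constant $\beta$ such that $1+C\sqrt\beta\le5/4$ in \eqref{eq:split2}.\label{line:first}
\For{$t=1,\dots,q$}
\State Compute $A_t\Xi$ for a fresh standard Gaussian $\Xi$ with $2k+1$ columns.
\For{each copy $I$ and each cluster $\sigma\in\cT_{a(I)}$ in that copy}
\State Let $V_\sigma$ contain the top $k$ right singular vectors of $(B_t)_{\sigma,:}$.
\State Set $(Z_t)_{\sigma,:}=(A_t\Xi)_{\sigma,:}(V_\sigma^T\Xi)^+V_\sigma^T$.
\EndFor
\State Let $Z^I$ be the $N\times N$ diagonal block of $Z_t$ on copy $I$.
\EndFor
\State Set $\hat P_0=\Id$.
\For{$h=1,\dots,L-1$}
\State Form $M_h$ by placing the matrices $(4/3)^{t(I)/2}Z^I$, $I\in\cC(h)$, side by side.
\State Let $\hat P_h$ be block diagonal, where the block on $\sigma\in\cT_h$ projects onto the column span of a rank-$k$ truncated SVD of $(\hat P_{h-1}M_h)_{\sigma,:}$.
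\EndFor
\State Compute $\hat Q_0,\dots,\hat Q_{L-1}$ in the same way from the matrices $A_t^T$ and $B_t^T$.
\State \Return $\tilde B=\Proj(B_0)$, where $\Proj(Y)=S_0\circ Y+\sum_{h=0}^{L-1}\hat P_h\big((S_{h+1}-S_h)\circ Y\big)\hat Q_h$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $k\le N$. By \eqref{eq:cost}, Algorithm \ref{alg:main} uses $O(ck(b+\log L))$ matvecs, and it runs in polynomial time. The projectors $\hat P_h,\hat Q_h$ form a nested system. By \eqref{eq:commute}, $\Proj$ is an orthogonal projection, and each matrix in its range is a $[0,L]$-slab for this system. So $\tilde B\in\cH_k$.

\medskip\noindent\textbf{Step 1: An exact decomposition of the optimum.} Let $H\in\cH_k$ be optimal, with nested system $(P_h,Q_h)$. Construct $H_t=\bigoplus_IH^I$ as in the previous proof, but using the direct sum in \eqref{eq:split2}. By Lemma \ref{lem:slab}(ii), every $H^I$ is an $I$-slab for the \emph{same} system $(P_h,Q_h)$. Moreover, $H^I$ is exactly the sum of the slabs of its two halves. Lemma \ref{lem:split}, Lemma \ref{lem:base}, and \eqref{eq:merge} give
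\begin{equation}\label{eq:errors}
\E\|A_t-H_t\|^2\le(5/4)^t\,\OPT^2,\qquad\E\|A_t-B_t\|^2\lesssim(5/4)^q\,\OPT^2 .
\end{equation}
Complete $\cC(h)$ to a dyadic partition of $[0,L]$. The slabs of this partition sum to $H$, and those for intervals inside $[0,h]$ are supported on $S_h$. Hence
\begin{equation}\label{eq:cover}
\bar S_h\circ H=\bar S_h\circ\sum_{I\in\cC(h)}H^I .
\end{equation}

\medskip\noindent\textbf{Step 2: Refitting.} Condition on Line \ref{line:first}. Fix $t$ and a cluster $\sigma$, and write $V=V_\sigma$. By Lemma \ref{lem:gauss} with $d=k$ and $s=2k+1$, the block row $(Z_t)_{\sigma,:}$ has mean $(A_t)_{\sigma,:}VV^T$. Its deviation from the mean, multiplied on the left by any fixed $M$, has expected squared norm $\|M(A_t)_{\sigma,:}(\Id-VV^T)\|^2$. Therefore
\[
\E\|M(Z_t)_{\sigma,:}\|^2=\|M(A_t)_{\sigma,:}\|^2,\qquad
\E\|(Z_t-A_t)_{\sigma,:}\|^2=2\|(A_t)_{\sigma,:}(\Id-VV^T)\|^2 .
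\]
In the first identity, take $M=\bigoplus_I\bar P_{a(I)}$, which satisfies $MH_t=0$. For the second, note that $(H_t)_{\sigma,:}$ has rank at most $k$. So the choice of $V$ gives
\[
\|(A_t)_{\sigma,:}(\Id-VV^T)\|\le\|(A_t-B_t)_{\sigma,:}\|+\|(B_t-H_t)_{\sigma,:}\| .
\]
Summing over $\sigma$ and using \eqref{eq:errors} and the triangle inequality, we obtain
\begin{equation}\label{eq:Z}
\E\sum_{t(I)=t}\|\bar P_{a(I)}Z^I\|^2\le(5/4)^t\,\OPT^2,\qquad
\E\sum_{t(I)=t}\|Z^I-H^I\|^2\lesssim(5/4)^q\,\OPT^2 .
\end{equation}

\medskip\noindent\textbf{Step 3: The loss from the row bases.} Let $\Theta_h=\hat P_{h-1}-\hat P_h$. These projectors have mutually orthogonal ranges, and $\Theta_h$ is block diagonal for $\cT_h$. Using $\Id-\hat P_g=\sum_{h=1}^g\Theta_h$, \eqref{eq:commute}, and \eqref{eq:cover},
\[
\Lambda:=\sum_{g=0}^{L-1}\big\|(\Id-\hat P_g)\big((S_{g+1}-S_g)\circ H\big)\big\|^2
=\sum_{h=1}^{L-1}\|\bar S_h\circ(\Theta_hH)\|^2
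\le\sum_{h=1}^{L-1}\Big\|\sum_{I\in\cC(h)}\Theta_hH^I\Big\|^2 .
\]
The intervals in $\cC(h)$ have distinct generations, and $\sum_{t\ge1}(3/4)^t=3$. So Cauchy--Schwarz gives
\begin{equation}\label{eq:loss}
\Lambda\le3\sum_h\sum_{I\in\cC(h)}(4/3)^{t(I)}\|\Theta_hH^I\|^2
\le6\sum_h\|\Theta_hM_h\|^2+6\sum_{t(I)\ge1}(4/3)^{t(I)}\|Z^I-H^I\|^2 .
\end{equation}
The last step uses $\sum_h\|\Theta_h(Z^I-H^I)\|^2\le\|Z^I-H^I\|^2$.

Each block row of $\hat P_{h-1}P_hM_h$ with respect to $\cT_h$ has rank at most $k$. So the Eckart--Young theorem gives
\[
\|\Theta_hM_h\|^2=\|(\Id-\hat P_h)\hat P_{h-1}M_h\|^2\le\|\hat P_{h-1}\bar P_hM_h\|^2\le\sum_{I\in\cC(h)}(4/3)^{t(I)}\|\bar P_{a(I)}Z^I\|^2 .
\]
Here we used that $a(I)\ge h$, so the range of $P_{a(I)}$ lies in that of $P_h$. Each $I$ appears for at most $L/2^{t(I)}$ values of $h$. Substituting into \eqref{eq:loss} and applying \eqref{eq:Z},
\[
\E\Lambda\lesssim\sum_{t=1}^q\Big(\frac43\Big)^t\Big[\frac L{2^t}\Big(\frac54\Big)^t+\Big(\frac54\Big)^q\Big]\OPT^2
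\lesssim\Big[L\sum_{t\ge1}\Big(\frac56\Big)^t+\Big(\frac53\Big)^q\Big]\OPT^2\lesssim L\cdot\OPT^2 .
\]

The same bound holds for the corresponding loss $\Lambda'$ from the column bases, and $\|H-\Proj(H)\|^2\le\Lambda+\Lambda'$. Since $\Proj$ is an orthogonal projection,
\[
\|A-\tilde B\|\le\|A-H\|+\|H-\Proj(H)\|+\|H-B_0\|\le2\,\OPT+\sqrt{\Lambda+\Lambda'}+\|A-B_0\| .
\]
Squaring, taking expectations, and using \eqref{eq:errors} with $(5/4)^q\le L$ completes the proof.
\end{proof}

\section{Conclusion and Future Directions}
The matvec complexity of quasi-optimal HSS and $\cH^2$ approximation now lies between $k$ and $O(k\log\log(N/k))$. The main remaining question is which end is correct. Each of our splits uses queries masked by the projectors just learned, so reaching $O(k)$ seems to need a different idea. For the same reason, our algorithms use $O(\log L)$ rounds of adaptivity. Can a non-adaptive method achieve the guarantee of Theorem \ref{thm:main} with $o(kL)$ matvecs?

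It would also be useful to implement the splits in time nearly linear in $N$, and to lower the powers of $\log L$ and $1/\epsilon$ in Theorem \ref{thm:eps}.

\end{document}
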